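\documentclass[10pt]{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Lim}{\operatorname{lim}}


\begin{document}

\title[On Henn's theorem for $SL_3$]{A short proof of Henn's theorem on the mod-$2$ cohomology of $SL_3(\Z[\frac{1}{2},i])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henn determined the equivariant mod-$2$ cohomology of the $2$-singular locus for the group
$SL_3(\Z[\frac{1}{2},i])$, and with it the mod-$2$ cohomology of this group above degree $8$.
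We give a short proof. The inverse limit in the centralizer spectral sequence is found by
inspecting denominators, its first derived functor by evaluating one Brauer character, and the
passage to group cohomology is made by dimension shifting.
\end{abstract}

\maketitle

\section{Introduction}

Interest in the mod-$2$ cohomology of linear groups over $\Lambda=\Z[\frac{1}{2},i]$ goes back to
Conjecture 14.7 of \cite{Q1}. For a ring of $S$-integers containing $\frac{1}{2}$, Quillen
predicted there that the mod-$2$ cohomology of $GL_n$ is a free module over the polynomial algebra
on the Chern classes. Over $\Z[\frac{1}{2}]$ this is a theorem of Mitchell \cite{M} for $n=2$ and
of Henn \cite{H2} for $n=3$, whereas Dwyer \cite{D} disproved it for $n=32$. Over $\Lambda$ the
case $n=2$ was settled by Weiss \cite{W}.

For $n=3$ Henn \cite{H3} studied $\Gamma=SL_3(\Lambda)$ through its action on a mod-$2$ acyclic
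complex $X$. He calculated the Borel cohomology of the $2$-singular locus $X_s$, the subcomplex of
points whose stabilizer has even order, and deduced the cohomology of $\Gamma$ in high degrees.
The purpose of this note is to simplify the proof of his two theorems, which we now state.

Coefficients are $\F_2$ unless others are displayed. We write $E(\ldots)$ for an exterior algebra,
$\Sigma^n\F_2$ for a copy of $\F_2$ in degree $n$, and $T$ for the group of diagonal matrices in
$\Gamma$. The classes $b_k$ and $c_k$ have degree $2k$, and the classes $d_j,d_j',e_j,e_j'$ have
degree $j$.

\begin{thm}[Henn]\label{SES}
For every finite dimensional mod-$2$ acyclic $\Gamma$-CW complex $X$ with finite stabilizers, the
centralizer spectral sequence
$$
E_2^{s,t}=\Lim^s_{\cA_*(\Gamma)}H^t(C_\Gamma(E))\Longrightarrow H^{s+t}_\Gamma(X_s)
$$
satisfies $E_2=E_\infty$. It yields an exact sequence
$$
0\to\Sigma^4\F_2\oplus\Sigma^4\F_2\oplus\Sigma^7\F_2\to H^*_\Gamma(X_s)\to
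\F_2[b_2,b_3]\otimes E(d_3,d_3',d_5,d_5')\to 0
$$
whose surjection is a homomorphism of graded algebras.
\end{thm}

Let $\psi$ be the restriction $H^*(\Gamma)=H^*_\Gamma(X)\to H^*_\Gamma(X_s)$ followed by this
surjection.

\begin{thm}[Henn]\label{main}
a) The target of $\psi$ is a subalgebra of $H^*(T)$, and $\psi$ is restriction from $\Gamma$ to $T$.

b) There is a homomorphism of graded algebras
$$
\varphi:\F_2[c_2,c_3]\otimes E(e_3,e_3',e_5,e_5')\to H^*(\Gamma)
$$
for which $\psi\varphi$ is the isomorphism $c_k\mapsto b_k$, $e_j\mapsto d_j$, $e_j'\mapsto d_j'$.

c) The map $\psi$ is onto. Its kernel is finite dimensional and vanishes in degrees greater than $8$.
\end{thm}

\begin{rem}
In \cite{H3} the finite dimensionality of $X$ is stated as a hypothesis of the spectral sequence
and is tacit in Theorem 1.1. It cannot be dropped, since $X_s$ is empty for $X=E\Gamma$. All
references to \cite{H3} are to its arXiv version.
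\end{rem}

We keep Henn's framework and take the same three results as our starting point: the spectral
sequence of \cite{H1}, Quillen's calculation for $GL_n(\F_5)$, and Weiss's calculation for
$GL_2(\Lambda)$. No result of \cite{H3} is assumed. The proof differs from his in three places.

First, \cite{H3} treats $\Lim$ and $\Lim^1$ together, by comparing Poincar\'e series and then
leaving degrees $3$ and $6$ to the reader. Such a comparison controls only the difference of the
two dimensions. We determine $\Lim$ beforehand, in all degrees at once. An element of the limit is
expanded in the products of $d_3,d_3',d_5,d_5'$ with rational functions as coefficients. These
functions can have poles on only two of three lines which the Weyl group permutes transitively, so
they have no poles. The idea of such an expansion comes from Solomon's proof of his theorem on
invariant differential forms \cite{S}, although the conclusion of that theorem fails for $H^*(T)$.

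Second, we find $\Lim^1$ from an Euler characteristic, as Henn does, but we decompose no modules.
One character value, calculated as in Molien's formula, replaces Lemmas 3.1 and 3.2 of \cite{H3}.

Third, Theorem \ref{main}\,c) is proved in \cite{H3} with a particular $X$, the retract of
well-rounded hermitian forms and a further spectral sequence. We deduce it from the Borel--Serre
finiteness theorem by the dimension shifting that underlies Farrell cohomology
\cite[Chapter X]{B}.

Section \ref{general} contains two general facts about singular loci, and both theorems are proved
in Section \ref{calc}. Section \ref{QC}, which is not needed for them, applies the argument with
denominators to $GL_n(\Lambda)$.

\section{The centralizer spectral sequence and the singular locus}\label{general}

In this section $G$ is a discrete group and $X$ is a finite dimensional mod-$2$ acyclic $G$-CW
complex with finite stabilizers. For an $\F_2[G]$-module $M$ let
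$$
\rho:H^*(G;M)=H^*_G(X;M)\to H^*_G(X_s;M)
$$
denote restriction. The category $\cA_*(G)$ has the non-trivial elementary abelian $2$-subgroups of
$G$ as objects and the homomorphisms given by conjugation in $G$ as morphisms. The cohomology of
the centralizer $C_G(E)$ is a covariant functor of $E$.

\begin{thm}[{\cite[Corollary 0.4]{H1}}]\label{CSS}
There is a spectral sequence
$$
E_2^{s,t}=\Lim^s_{\cA_*(G)}H^t(C_G(E))\Longrightarrow H^{s+t}_G(X_s)
$$
whose edge homomorphism has as components the restrictions
$H^*_G(X_s)\to H^*_{C_G(E)}(X^E)=H^*(C_G(E))$.
\end{thm}

The last equality holds by Smith theory. In particular the edge homomorphism is multiplicative, and
its composition with $\rho$ is given by restriction from $G$ to the subgroups $C_G(E)$.

\begin{lem}\label{shift}
If $G$ has a subgroup $G'$ of finite index and of cohomological dimension at most $d$, then $\rho$
is injective in degrees $n>d$ for every $M$.
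\end{lem}

\begin{proof}
The cells outside $X_s$ have stabilizers of odd order, so $C_*(X,X_s;\F_2)$ is a complex of
projective $\F_2[G]$-modules. Hence for $n>\dim X$ we have $H^n_G(X,X_s;M)=0$, and $\rho$ is
injective. We continue by descending induction on $n>d$, using the exact sequence
$$
0\to M'\to\F_2[G]\otimes_{\F_2[G']}M\to M\to 0 .
$$
As the index is finite, the middle term is coinduced, and its $n$-th cohomology is $H^n(G';M)=0$.
So the connecting map $\kappa:H^n(G;M)\to H^{n+1}(G;M')$ is injective. By induction
$\rho\kappa=\kappa\rho$ is injective on $H^n(G;M)$, and therefore so is $\rho$.
\end{proof}

\section{The spectral sequence in the case of $SL_3(\Z[\frac{1}{2},i])$}\label{calc}

\subsection{Limits over the Quillen category}
Since $\Lambda$ is a principal ideal domain containing $\frac{1}{2}$, an elementary abelian
$2$-subgroup of $\Gamma$ has a basis of simultaneous eigenvectors in $\Lambda^3$. We may rescale
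one vector to make the determinant of this basis $1$. It follows that $\cA_*(\Gamma)$ is equivalent
to its full subcategory $\cA$ on
$$
E_1=\langle\diag(-1,-1,1)\rangle\qquad\text{and}\qquad E_2=\{g\in T\mid g^2=1\}.
$$
Signed permutation matrices realize the whole automorphism group $W=\mathfrak{S}_3$ of $E_2$, and
$W$ permutes the three morphisms $E_1\to E_2$ transitively. Let $St$ be the kernel of the
augmentation $\F_2[\Mor(E_1,E_2)]\to\F_2$. This is the two dimensional simple $\F_2[W]$-module. It
is free over a Sylow $2$-subgroup, hence projective.

The following lemma is the mod-$2$ case of \cite[Proposition 4.3]{H1}. We include a proof.

\begin{lem}\label{four}
For a functor $F$ from $\cA$ to $\F_2$-vector spaces, $\Lim^sF=0$ if $s>1$, and there is an exact
sequence
$$
0\to\Lim F\to F(E_1)\to\Hom_W(St,F(E_2))\to\Lim^1F\to 0 .
$$
\end{lem}

\begin{proof}
The projective functor $P=\F_2[\Mor(E_1,-)]$ maps onto the constant functor $\F_2$. The kernel $N$
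has $N(E_1)=0$ and $N(E_2)=St$. Thus $\Hom(N,F)=\Hom_W(St,F(E_2))$ is exact in $F$, and $N\to P$ is
a projective resolution of the constant functor. Now apply $\Hom(-,F)$.
\end{proof}

\subsection{Cohomology of the centralizers}
The group $\Lambda^\times\cong\Z/4\times\Z$ is generated by $i$ and $1+i$. Let
$\pi,\pi':\Lambda\to\F_5$ be the ring homomorphisms with $\pi(i)=3$ and $\pi'(i)=2$. The generator
of $H^1(\F_5^\times)$ pulls back under them to classes $x$ and $x'$, whose values on $(i,1+i)$ are
$(1,0)$ and $(1,1)$. Hence
$$
H^*(\Lambda^\times)=\F_2[y]\otimes E(x,x'),
$$
where $y$ is the mod-$2$ Chern class of $\Lambda^\times\subset\C^\times$. The generator of
$H^2(\F_5^\times)$ pulls back to $y$ under both maps. Indeed, it lifts to an integral class, the
group $H^2(\Lambda^\times;\Z)\cong\Z/4$ is detected on $\langle i\rangle$, and $\pi,\pi'$ map
$\langle i\rangle$ isomorphically to $\F_5^\times$.

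For the diagonal subgroup $D_n$ of $GL_n(\Lambda)$ we obtain
$$
H^*(D_n)=\F_2[y_1,\ldots,y_n]\otimes E(x_1,x_1',\ldots,x_n,x_n').
$$
Let $s_k$ be the $k$-th elementary symmetric polynomial in the $y_j$, and for a polynomial $f$ put
$$
\delta f=\sum_j\frac{\partial f}{\partial y_j}\,x_j,\qquad
\delta' f=\sum_j\frac{\partial f}{\partial y_j}\,x_j' .
$$
Quillen \cite{Q2} constructed classes $q_{2k-1}\in H^{2k-1}(GL_n(\F_5))$, $1\le k\le n$, which have
square zero and restrict on the diagonal matrices to the orbit sums of $y_1\cdots y_{k-1}x_k$ under
$\mathfrak{S}_n$. Put $e_{2k-1}=\pi^*q_{2k-1}$ and $e_{2k-1}'=\pi'^*q_{2k-1}$, and let $c_k$ be the
Chern classes of $GL_n(\Lambda)\subset GL_n(\C)$. Restriction to $D_n$ then sends
\begin{equation}\label{res}
c_k\mapsto s_k,\qquad e_{2k-1}\mapsto\delta s_k,\qquad e_{2k-1}'\mapsto\delta's_k .
\end{equation}

\begin{thm}[Weiss {\cite[Th\'eor\`eme 1]{W}}]\label{Weiss}
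$H^*(GL_2(\Lambda))\cong\F_2[c_1,c_2]\otimes E(e_1,e_1',e_3,e_3')$.
\end{thm}

The embedding $g\mapsto\diag(g,\det g^{-1})$ identifies $GL_2(\Lambda)$ with $C_\Gamma(E_1)$ and
$D_2$ with $T=C_\Gamma(E_2)$. Put $A=H^*(T)=H^*(D_2)$. The third diagonal entry gives the classes
$$
y_3=y_1+y_2,\qquad x_3=x_1+x_2,\qquad x_3'=x_1'+x_2',
$$
and $W$ acts on $A$ by permuting the indices $1,2,3$. For the rest of this section $s_1=y_1+y_2$
and $s_2=y_1y_2$.

We embed $A$ in the exterior algebra $A_K$ on $x_1,x_2,x_1',x_2'$ over the field
$K=\F_2(y_1,y_2)$. The action of $W$ extends to $A_K$. The elements $\delta s_1=x_1+x_2$ and
$\delta s_2=y_2x_1+y_1x_2$ are linearly independent over $K$, so
$\delta s_1,\delta s_2,\delta's_1,\delta's_2$ form another system of exterior generators of $A_K$.
By (\ref{res}) and Theorem \ref{Weiss}, restriction therefore maps $H^*(C_\Gamma(E_1))$
isomorphically onto
$$
B=\F_2[s_1,s_2]\otimes E(\delta s_1,\delta s_2,\delta's_1,\delta's_2)\subset A .
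$$
Consequently
\begin{equation}\label{intersection}
\Lim_{\cA}H^*(C_\Gamma(E))=B\cap A^W .
\end{equation}

Finally we apply (\ref{res}) with $n=3$ and substitute $y_3=y_1+y_2$, $x_3=x_1+x_2$ and
$x_3'=x_1'+x_2'$. This substitution commutes with $\delta$ and $\delta'$. So the classes
$c_2,c_3,e_3,e_5,e_3',e_5'$ of $GL_3(\Lambda)$ restrict on $T$ to
\begin{equation}\label{bd}
\begin{aligned}
b_2&=s_1^2+s_2, & b_3&=s_1s_2,\\
d_3&=\delta b_2=\delta s_2, & d_5&=\delta b_3=s_1\,\delta s_2+s_2\,\delta s_1,\\
d_3'&=\delta' b_2=\delta' s_2, \qquad & d_5'&=\delta' b_3=s_1\,\delta' s_2+s_2\,\delta' s_1 .
\end{aligned}
\end{equation}
Let $R\subset A$ be the subalgebra which these six elements generate. They are restricted from
$\Gamma$, so $R\subset B\cap A^W$. The elements $b_2$ and $b_3$ are the Dickson invariants of
$W=GL_2(\F_2)$: they are algebraically independent and generate $\F_2[y_1,y_2]^W$.

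\subsection{The limit and its first derived functor}

\begin{prop}\label{lim0}
$\Lim_{\cA}H^*(C_\Gamma(E))=R=\F_2[b_2,b_3]\otimes E(d_3,d_3',d_5,d_5')$.
\end{prop}

\begin{proof}
Solving (\ref{bd}) gives
\begin{equation}\label{solve}
\delta s_2=d_3,\qquad \delta s_1=\frac{d_5+s_1d_3}{y_1y_2},
\end{equation}
and likewise with primes. Hence the sixteen square free monomials $d^I$ in $d_3,d_3',d_5,d_5'$ form
a $K$-basis of $A_K$. This proves the second equality.

By (\ref{intersection}) it remains to show that every $a\in B\cap A^W$ lies in $R$. Write
$a=\sum_If_Id^I$ with $f_I\in K$. Since $a\in B$, formula (\ref{solve}) shows that the denominator
of $f_I$, in lowest terms, has the form $y_1^my_2^n$. Since $a$ and all $d^I$ are $W$-invariant, so
is $f_I$, and hence so is its denominator. But $W$ permutes the three distinct primes
$y_1,y_2,y_3$ transitively, and $y_3$ does not divide this denominator. Thus $m=n=0$ and
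$f_I\in\F_2[y_1,y_2]^W=\F_2[b_2,b_3]$.
\end{proof}

\begin{prop}\label{lim1}
$\Lim^1_{\cA}H^*(C_\Gamma(E))\cong\Sigma^3\F_2\oplus\Sigma^3\F_2\oplus\Sigma^6\F_2$.
\end{prop}

\begin{proof}
For a finite dimensional $\F_2[W]$-module $M$, let $\beta(M)$ be the value of its Brauer character
on a $3$-cycle, that is, the sum of the eigenvalues lifted to the complex cube roots of unity
$1,\omega,\bar\omega$. Then
$$
3\dim\Hom_W(St,M)=\dim M-\beta(M).
$$
Indeed, both sides are additive in short exact sequences because $St$ is projective, and they agree
on the two simple modules because $\beta(\F_2)=1$ and $\beta(St)=\omega+\bar\omega=-1$.

Write $\chi$ for Poincar\'e series. Each of the pairs $(y_1,y_2)$, $(x_1,x_2)$, $(x_1',x_2')$ spans
a copy of $St$, so
$$
\chi(A)=\frac{(1+t)^2}{(1-t)^2},\qquad
\sum_n\beta(A^n)t^n=\frac{(1+\omega t)^2(1+\bar\omega t)^2}{(1-\omega t^2)(1-\bar\omega t^2)}
=\frac{1-t+t^2}{1+t+t^2}.
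$$
One third of the difference is
$$
\chi(\Hom_W(St,A))=\frac{2t(1+t^2)}{(1-t)(1-t^3)} .
$$
From the degrees of the generators of $B$ and $R$ we get
\begin{align*}
\chi(B)-\chi(R)
&=\frac{(1+t^3)^2}{(1-t^4)(1-t^6)}\Big((1+t)^2(1+t^2+t^4)-(1+t^5)^2\Big)\\
&=\frac{1+t^3}{1-t^3}\Big(\frac{2t}{1-t}+t^6\Big),
\end{align*}
since the large bracket in the first line equals $2(t+t^2+t^3+t^4)+t^6(1-t^4)$. By Lemma \ref{four}
and Proposition \ref{lim0},
\[
\chi(\Lim^1)=\chi(\Hom_W(St,A))-\chi(B)+\chi(R)=\frac{2t^3-t^6(1+t^3)}{1-t^3}=2t^3+t^6 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{SES}]
By Lemma \ref{four} the spectral sequence of Theorem \ref{CSS} is concentrated in the columns
$s=0,1$. It therefore has no differentials and reduces to exact sequences
$$
0\to\Lim^1_{\cA}H^{n-1}(C_\Gamma(E))\to H^n_\Gamma(X_s)\to\Lim_{\cA}H^n(C_\Gamma(E))\to 0 .
$$
The outer terms are given by Propositions \ref{lim1} and \ref{lim0}. The surjection is the edge
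homomorphism, which is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) We have identified the limit with $R\subset H^*(T)$ through its component at $E_2$. By Theorem
\ref{CSS} this component of $\psi$ is restriction to $T$.

b) Let $\varphi$ send each generator to the restriction to $\Gamma$ of the class of $GL_3(\Lambda)$
with the same name. This is well defined because the $e_j$ and $e_j'$ have square zero. The claim
about $\psi\varphi$ follows from a) and (\ref{bd}).

c) Surjectivity follows from b). By Borel and Serre \cite[\S6]{BS}, an $S$-arithmetic subgroup of a
semisimple group over a number field has a subgroup of finite index which is of type FL and has
cohomological dimension $m-r+\sum_vr_v$. Here $m$ is the dimension of the symmetric space, $r$ is
the rank over the number field, and the $r_v$ are the ranks at the finite places in $S$. For
$\Gamma$ the symmetric space is $SL_3(\C)/SU(3)$ and the only finite place is $(1+i)$, so this
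dimension is $8-2+2=8$.

For $n>8$ the map $H^n(\Gamma)\to H^n_\Gamma(X_s)$ is thus injective by Lemma \ref{shift}, and
$H^n_\Gamma(X_s)\to R^n$ is injective by Theorem \ref{SES}. Hence $\psi$ is injective in these
degrees. Finally, $\Gamma$ is of type $FP_\infty$ because a subgroup of finite index is
\cite[VIII.5.1]{B}, so $H^n(\Gamma)$ is finite dimensional for every $n$.
\end{proof}

\section{A complement on Quillen's conjecture}\label{QC}

Henn shows in \cite[Theorem 5.1]{H3} that Quillen's conjecture for $GL_n(\Lambda)$ amounts to the
injectivity of restriction to $D_n$, and that this injectivity determines the cohomology ring. The
main step is the following result, his Proposition 5.3. He proves it by induction on $n$ with a
lexicographic order on monomials, adapting work of Anton. The proof of Proposition \ref{lim0} gives
it directly.

\begin{prop}[Henn]
For $n\geq 2$ the image of $H^*(GL_n(\Lambda))$ in $H^*(D_n)$ is
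$$
\F_2[s_1,\ldots,s_n]\otimes E(\delta s_1,\delta's_1,\ldots,\delta s_n,\delta's_n).
$$
\end{prop}

\begin{proof}
The listed generators lie in the image by (\ref{res}). Put
$(u_1,\ldots,u_n)=(y_1+y_2,y_1y_2,y_3,\ldots,y_n)$. The $s_k$ are polynomials in the $u_j$. Let $J$
be their Jacobian matrix, so that $\delta s_k=\sum_jJ_{kj}\,\delta u_j$, and likewise for
$\delta'$. With respect to the $y_j$, the Jacobian determinant of the $s_k$ is
$\Delta=\prod_{j<k}(y_j+y_k)$ and that of the $u_j$ is $y_1+y_2$. Hence $\det J=\Delta/(y_1+y_2)$.
Since $\Delta\ne0$, the square free monomials $e^I$ in the $\delta s_k$ and $\delta's_k$ form a
basis of $H^*(D_n)$ after extension of scalars to $\F_2(y_1,\ldots,y_n)$.

Let $a=\sum_If_Ie^I$ be in the image. It is restricted from
$GL_2(\Lambda)\times(\Lambda^\times)^{n-2}$, so by Theorem \ref{Weiss} and the K\"unneth formula it
is a polynomial in the $u_j$, $\delta u_j$ and $\delta'u_j$. The denominator of $f_I$ therefore
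divides a power of $\det J$. This denominator is symmetric, because $a$ and the $e^I$ are. It is
not divisible by $y_1+y_2$, hence by none of the $y_j+y_k$, and so it equals $1$. Thus every $f_I$
is a symmetric polynomial.
\end{proof}

\end{document}
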